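\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\defin}{\emph}
\renewcommand{\bar}{\overline}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Partial abelianization from one matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Framed local systems, decorated local systems, abelianization, modular group}

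\begin{abstract}
C.~Kineider and E.~Rogozinnikov proved that framed twisted $\GL_2(A)$-local systems transverse to an ideal triangulation correspond to twisted $A^\times$-local systems on a ramified double covering. We give a short proof. Summing the fibers over all oriented edges turns a framed local system into a single triangular $2\times2$ matrix over a matrix ring, subject to the cubic relation of the modular group. Abelianization erases the off-diagonal entry, and the relation recovers this entry as the inverse of the product of the diagonal ones. The same formula gives the topology of the framed and decorated moduli spaces. In the decorated case the original statement needs a correction, which we supply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abelianization, due to D.~Gaiotto, G.~W.~Moore and A.~Neitzke \cite{GMN}, replaces a local system on a surface by a local system of rank one on a ramified covering. For the covering attached to an ideal triangulation, it recovers the coordinates of V.~Fock and A.~Goncharov \cite{FG,HN}. C.~Kineider and E.~Rogozinnikov \cite{KR} extended it to the group $\GL_2(A)$ over a non-commutative ring $A$. Their proof lifts paths along a spectral network and checks that the lifting rule is homotopy invariant in a twisted path algebra.

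The aim of this note is to derive their main theorem from one multiplication of $2\times 2$ matrices.

Let $S$ be a connected oriented surface without boundary, with $p\geq1$ punctures and $\chi(S)<0$. Fix an ideal triangulation $\T$. Let $\Sigma\to S$ be the associated double covering, with one branch point in each triangle, and let $\bar\Sigma$ be $\Sigma$ with its punctures filled in. Let $A$ be a unital topological ring in which inversion is continuous on $A^\times$, for instance a finite dimensional $\R$-algebra or any ring with the discrete topology. The remaining definitions are in Sections~\ref{sec:top} and~\ref{sec:framed}.

\begin{teo}\label{thm:framed}
The following spaces are homeomorphic:
\begin{enumerate}
\item the moduli space of $\T$-transverse framed twisted $\GL_2(A)$-local systems on $S$;
\item the moduli space of twisted $A^\times$-local systems on $\Sigma$;
\item the quotient $(A^\times)^{1-4\chi(S)}/A^\times$ by simultaneous conjugation.
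\end{enumerate}
The same holds without the word ``twisted''.
\end{teo}

This is the first half of \cite[Theorem~1.1]{KR}, and our map from (1) to (2) is the abelianization defined there. The argument also applies to surfaces with boundary (Remark~\ref{rem:boundary}).

The second half concerns decorations, for which \cite{KR} uses two conventions. In its introduction a decoration is a parallel generator of each framing line. In its Section~3.2 a decoration also includes a parallel generator of each quotient by a framing line. Let $m$ be the number of generators chosen, so that $m=p$ or $m=2p$ respectively.

\begin{teo}\label{thm:decorated}
Put $R=\Hom(\pi_1(\bar\Sigma),A^\times)$. The moduli space of $\T$-transverse unipotent framed twisted $\GL_2(A)$-local systems on $S$ is homeomorphic to that of twisted $A^\times$-local systems on $\bar\Sigma$, and to $R/A^\times$. The moduli space of $\T$-transverse decorated twisted $\GL_2(A)$-local systems on $S$ is homeomorphic to
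$$\bigl(R\times (A^\times)^m\bigr)/A^\times\;\cong\; R\times (A^\times)^{m-1},$$
where $A^\times$ acts on $R$ by conjugation and on the other factors by left multiplication.
\end{teo}

The formula stated in \cite[Theorem~1.1]{KR} amounts to $(R/A^\times)\times(A^\times)^p$. It is false under both conventions, because $A^\times$ has to act on the decorations as well (Remark~\ref{rem:counter}). We therefore prove the corrected statement. References to \cite{KR} are to the arXiv version of December 2022.

The proof runs as follows. On the sum of the fibers over all oriented edges, let $J$ be the operator that reverses an edge and $U$ the operator that turns an edge around its head. A transverse framing puts them in the form
\begin{equation}\label{eq:JU}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=\begin{pmatrix}a&b\\0&d\end{pmatrix}.
\end{equation}
Flatness on the triangles of $S$ reads $(JU)^3=-1$. This holds exactly when
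$$(ad)^3=1\qquad\text{and}\qquad b=(ad)^{-1}.$$
The first equation is flatness of $(J,\diag(a,d))$ on the hexagons of $\Sigma$. The second says that nothing is lost by erasing $b$.

The shortest earlier argument that we know is due to A.~Goncharov and M.~Kontsevich \cite[Section~1.1]{GK}. It works over a skew field and, unlike ours, in every rank. They construct a functor from triples of flags to line bundles on a bipartite graph by taking kernels, invert it by taking a cokernel, and glue the resulting equivalences along the edges. Twisted line bundles on the spectral surface are treated separately \cite[Section~4]{GK}. O.~Guichard, E.~Rogozinnikov and A.~Wienhard \cite{GRW} instead normalize triples of flags across a fundamental domain. The proof below uses no path lifting rule, no classification of triples of lines and no gluing of local equivalences. The inverse map, its continuity, the twisting sign and the peripheral holonomies are all read from \eqref{eq:JU}.

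Several ingredients are not new. That flatness around a branch point determines the off-diagonal terms is the principle of non-abelianization in \cite{GMN,HN}, and Lemma~\ref{lem:identity} is a form of this constraint. Encoding a tiling by two permutations of its oriented edges is classical \cite{JS}. For $a=b=d=1$ the equation $(JU)^3=-1$ is the usual relation in $\SL_2(\Z)$, and triangular forms for representations of this group are studied in \cite{TW}. Our contribution is to combine these, so that one equation treats the whole surface.

\subsection*{Structure of the paper:}
Section~\ref{sec:top} describes the tilings of $S$ and $\Sigma$ through their oriented edges. Section~\ref{sec:framed} contains the matrix identity and the proof of Theorem~\ref{thm:framed}. Section~\ref{sec:decorated} deduces Theorem~\ref{thm:decorated}.

\section{Topological and combinatorial data}\label{sec:top}

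\subsection{Punctured surface and ramified covering}

Let $N$ be the number of triangles of $\T$; self-folded triangles are allowed. There are $3N/2$ edges, so $\chi(S)=-N/2$.

Cover each triangle twice by a hexagon, with ramification at the center. Call the vertices of the hexagon alternately \defin{sinks} and \defin{sources}. Each side of the triangle has two lifts, and each lift joins a sink to a source. Gluing the hexagons along the lifted edges, sinks to sinks, gives the closed connected surface $\bar\Sigma$. Removing the vertices gives $\Sigma$, which we orient by its map to $S$.

Over each puncture of $S$ lie one sink and one source. Since $\Sigma$ has $N$ tiles and $3N$ edges, $\chi(\Sigma)=-2N=4\chi(S)$. Thus $\pi_1(\Sigma)$ is free of rank $1-4\chi(S)$.

\subsection{Oriented edges}\label{sec:edges}

We treat both surfaces together: $(X,k)$ stands for $(S,3)$ or $(\Sigma,6)$, so that $X$ is tiled by ideal $k$-gons. Let $\Omega_X$ be the set of oriented edges. It carries two permutations:
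\begin{itemize}
\item $s(e)$ is $e$ with the opposite orientation;
\item $t(e)$ is the other side of the corner at the head of $e$, in the tile to the left of $e$, oriented towards that corner.
\end{itemize}
The orbits of $t$ correspond to the punctures. The permutation $st$ moves an edge one step counterclockwise around the tile on its left. Hence $s^2=(st)^k=1$.

Let $T'X$ be the unit tangent bundle. Around each puncture choose a small clockwise loop $\beta$, crossing once each end of an edge at that puncture. Lift $\beta$ to a loop $\hat\beta$ in $T'X$ using the normal vectors that point to the puncture. A quarter turn in the fibers carries $\hat\beta$ to the tangent lift used in \cite{KR}, so parallel sections along the two lifts are the same thing.

We may assume that edges cross the loops $\beta$ orthogonally. Let $z_e\in T'X$ be the tangent vector to $e$ where it crosses the loop around its head. Two paths in $T'X$ start at $z_e$:
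\begin{itemize}
\item $j_e$ slides the vector backwards along $e$ to the loop around its tail, then rotates it counterclockwise by $\pi$; it ends at $z_{s(e)}$;
\item $u_e$ follows $\hat\beta$ across the tile to the left of $e$; it ends at $z_{t(e)}$.
\end{itemize}

\begin{lem}\label{lem:loops}
Starting at $z_e$, follow two paths of the form $j$, or follow $k$ times a path $u$ and then a path $j$. Both loops are homotopic to the fiber of $T'X\to X$.
\end{lem}

\begin{proof}
The first loop goes along an edge and back, and makes two half turns. The second goes around a tile, which we draw as a convex Euclidean polygon. At a corner of angle $\alpha$, the vector turns by $-\alpha$ along $u$ and then by $\pi$ along $j$. The exterior angles $\pi-\alpha$ add up to $2\pi$.
\end{proof}

\section{Abelianization of framed twisted local systems}\label{sec:framed}

\subsection{Twisted local systems}

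Modules are right $A$-modules. A \defin{$\GL_n(A)$-local system} is a local system of modules with fibers isomorphic to $A^n$. A \defin{twisted} local system on an oriented surface $X$ is a local system on $T'X$ with holonomy $-1$ around the fibers.

Every oriented surface has a spin structure, that is, a twisted local system $\varepsilon$ with fiber $\Z$; see \cite{J}. Indeed, $T'X$ is trivial if $X$ is open and has even Euler number if $X$ is closed. Since $\varepsilon\otimes\varepsilon$ is trivial, tensoring with $\varepsilon$ exchanges twisted local systems and ordinary local systems pulled back from $X$.

Let $X$ be $S$ or $\Sigma$, and let $\LL$ be a twisted local system on $X$. Write $V_e$ for its fiber at $z_e$, and put $V=\bigoplus_{e\in\Omega_X}V_e$. Parallel transport along the paths $j_e$ and $u_e$ defines automorphisms $J$ and $U$ of $V$. We say that an endomorphism of a sum indexed by $\Omega_X$ has \defin{type} $\varphi$ if it maps the summand $e$ into the summand $\varphi(e)$ for all $e$.

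\begin{prop}\label{prop:presentation}
Twisted $\GL_n(A)$-local systems on $X$ are equivalent, as a category, to families of modules $V_e\cong A^n$ with automorphisms $J$, $U$ of $\bigoplus V_e$, of types $s$, $t$, such that
$$J^2=(JU)^k=-1.$$
The same holds for ordinary local systems, with $+1$ in place of $-1$.
\end{prop}

\begin{proof}
Remove from $X$ the open punctured disks bounded by the loops $\beta$. What remains is a deformation retract of $X$ and a cell complex. It has one vertex for each $e\in\Omega_X$. Its $1$-cells are the truncated edges and the arcs of the loops $\beta$, and its $2$-cells are the truncated tiles. A local system on a cell complex is given by isomorphisms along the $1$-cells, inverse to each other for opposite orientations, with trivial product around each $2$-cell. This is the statement for ordinary local systems.

By Lemma~\ref{lem:loops}, the operators of $\varepsilon$ satisfy both relations with the sign $-1$. So tensoring with $\varepsilon$, fiber by fiber, changes the sign of both relations and gives the twisted statement.
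\end{proof}

\subsection{Framing and decoration}\label{sec:defs}

A \defin{line} in a module $M\cong A^2$ is a submodule $\ell$ with $\ell\cong A$ and $M/\ell\cong A$. Two lines are \defin{transverse} if $M$ is their direct sum. By a generator of a module isomorphic to $A$ we always mean a one-element basis.

\begin{df}
A \defin{framing} of a twisted $\GL_2(A)$-local system $\LL$ on $S$ is a parallel line subbundle $\ell$ along each loop $\hat\beta$. It is \defin{$\T$-transverse} if the lines at the two ends of any edge become transverse after transport along that edge.

A framed system is \defin{unipotent} if $\ell$ and $\LL/\ell$ have trivial holonomy along each $\hat\beta$. A \defin{decoration} of a unipotent system consists of parallel generators of all the bundles $\ell$ (if $m=p$), or of all the bundles $\ell$ and $\LL/\ell$ (if $m=2p$).
\end{df}

Framings of ordinary local systems are defined likewise, along the loops $\beta$.

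Moduli spaces are sets of isomorphism classes, topologized by holonomy matrices. To be precise, choose finitely many base points and a basis of the fiber at each. For framed or decorated systems, the base points lie on the loops $\hat\beta$, at least one on each, and the first basis vector generates the framing line when there is one. The \defin{record} of a system consists of the transport matrices along all paths between base points, and the coordinates of the decoration if there is one. Records carry the topology of entrywise convergence, and the moduli space carries the quotient topology.

This topology does not depend on the base points. Forgetting a base point is continuous on records, and so is adding one with a basis transported from an old base point (along $\hat\beta$ in the framed case). For an unframed system, a single base point gives the usual topology of $\Hom(\pi_1,\GL_n(A))/\GL_n(A)$. Tensoring with $\varepsilon$ preserves framings and transversality, and only changes signs in a record. It therefore identifies twisted and ordinary moduli spaces, framed or unframed.

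\subsection{The matrix identity}

\begin{lem}\label{lem:identity}
Let $a,b,d$ be elements of a unital ring, with $a$ and $d$ invertible. Let $J$ and $U$ be as in \eqref{eq:JU}, and put $U_0=\diag(a,d)$. Then
\begin{align*}
(JU_0)^6=-1&\iff (ad)^3=1,\\
(JU)^3=-1&\iff (ad)^3=1\ \text{ and }\ b=(ad)^{-1}.
\end{align*}
\end{lem}

\begin{proof}
We have $(JU_0)^2=-\diag(da,ad)$, and $da$ is conjugate to $ad$. This gives the first equivalence. For the second, put $q=b^2-ad$. Then
$$JU=\begin{pmatrix}0&-d\\a&b\end{pmatrix},\qquad
(JU)^2=\begin{pmatrix}-da&-db\\ba&q\end{pmatrix},\qquad
(JU)^3=\begin{pmatrix}-dba&-dq\\qa&qb-bad\end{pmatrix}.$$
The last matrix is $-1$ if and only if $q=0$ and $dba=bad=1$. The equations $dba=1$ and $bad=1$ both say that $b=(ad)^{-1}$. For this value of $b$, the equation $q=0$ says that $(ad)^3=1$.
\end{proof}

\subsection{Partial abelianization}

Write $\Omega=\Omega_S$, and let $D\cong(A^\times)^\Omega$ be the group of invertible diagonal matrices in the matrix ring $M_\Omega(A)$. We will apply Lemma~\ref{lem:identity} in this ring.

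\begin{proof}[Proof of Theorem~\ref{thm:framed}]
\emph{Local systems on $S$.} In the language of Proposition~\ref{prop:presentation}, a framing is a family of lines $L_e\subset V_e$ with $UL_e=L_{t(e)}$. It is $\T$-transverse when
$$V_e=L_e\oplus JL_{s(e)}\qquad\text{for all } e\in\Omega.$$
Choose a generator $x_e$ of each $L_e$, so that $L=\bigoplus L_e$ becomes $A^\Omega$. Identify $L\oplus L$ with $V$ by $(x,y)\mapsto x+Jy$. Since $J^2=-1$ and $UL=L$, the operators take the form \eqref{eq:JU}, with $a,b,d\in M_\Omega(A)$ and $a,d$ invertible. Since
$$UJL_e\subset V_{ts(e)}=L_{ts(e)}\oplus JL_{sts(e)},$$
the matrices $a$, $b$, $d$ have types $t$, $ts$, $sts$ respectively.

Conversely, by Proposition~\ref{prop:presentation}, every such triple with $(JU)^3=-1$ defines a transverse framed system. An isomorphism preserves each $L_e$ and commutes with $J$, so it equals $\diag(g,g)$ with $g\in D$. Thus the points of (1) are the $D$-conjugacy classes of triples $(a,b,d)$ as above with $(JU)^3=-1$.

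\emph{Local systems on $\Sigma$.} Each $e\in\Omega$ has a lift $e^+$ pointing to a sink and a lift $e^-$ pointing to a source. We have $s(e^\pm)=s(e)^\mp$ and $t(e^\pm)=t(e)^\pm$. For a twisted $A^\times$-local system $\EE$, let $L_e$ be the fiber at $z_{e^+}$. The fiber at $z_{e^-}$ is then $JL_{s(e)}$.

So the sum of all fibers is again $L\oplus JL$, but now turning around the heads preserves both summands. The operators are $J$ and $U_0=\diag(a,d)$, with $a,d$ invertible of types $t$, $sts$. As before, the points of (2) are the $D$-conjugacy classes of such pairs $(a,d)$ with $(JU_0)^6=-1$.

\emph{The correspondence.} By Lemma~\ref{lem:identity}, the maps
\begin{equation}\label{eq:ab}
(a,b,d)\longmapsto(a,d),\qquad (a,d)\longmapsto\bigl(a,(ad)^{-1},d\bigr)
\end{equation}
are mutually inverse bijections between these triples and these pairs. Here $(ad)^{-1}$ has the required type $ts$, because $ad$ has type $(ts)^2$ and $(ts)^3=1$. Both maps are continuous and commute with conjugation by $D$.

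\emph{Topology.} Take the $z_e$ as base points. Every transport matrix is, up to sign, a product of blocks of $J^{\pm1}$ and $U^{\pm1}$, so the record depends continuously on $(a,b,d)$. Conversely, a record is given in some bases $(x_e,y_e)$. Passing to the bases $(x_e,Jx_{s(e)})$ uses invertible triangular matrices whose entries are $0$, $1$ and entries of the record. So $(a,b,d)$ depends continuously on the record.

Hence (1) has the quotient topology from the triples. In the same way, (2) has the quotient topology from the pairs. So \eqref{eq:ab} induces a homeomorphism between (1) and (2). Finally, tensoring with a spin structure gives the untwisted statement and identifies (2) with $\Hom(\pi_1(\Sigma),A^\times)/A^\times$. This is (3), since $\pi_1(\Sigma)$ is free of rank $1-4\chi(S)$.
\end{proof}

\begin{rem}\label{rem:same}
The blocks $a$ and $d$ are the maps induced by $U$ on $L$ and on $V/L$. So the system $\EE$ attached to $\LL$ is $\ell$ near a sink and $\LL/\ell$ near a source. Along an edge these are matched by $J\colon L_e\to V_{s(e)}/L_{s(e)}$, which is parallel transport followed by projection. This is the definition of the abelianization in \cite[Section~3.4]{KR}. The second map in \eqref{eq:ab} is therefore a closed formula for the non-abelianization.
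\end{rem}

\section{Abelianization of decorated twisted local systems}\label{sec:decorated}

\subsection{The correspondence for decorations}

\begin{prop}\label{prop:decorated}
A transverse framed twisted system $\LL$ is unipotent if and only if its abelianization $\EE$ has trivial holonomy along all loops $\hat\beta$ of $\Sigma$. Its decorations correspond to parallel generators of $\EE$ along the loops around the sinks (if $m=p$), or around the sinks and the sources (if $m=2p$). This gives a homeomorphism between the decorated moduli spaces.
\end{prop}

\begin{proof}
A family of parallel generators of the bundles $\ell$ is a column $v\in(A^\times)^\Omega$ with $av=v$. A family of parallel generators of the bundles $\LL/\ell$ is a column $w\in(A^\times)^\Omega$ with $dw=w$. The same equations describe parallel generators of $\EE$ around the sinks and around the sources. On both sides $g\in D$ sends $(v,w)$ to $(gv,gw)$. So the proof of Theorem~\ref{thm:framed} applies, with $v$, or $v$ and $w$, carried along unchanged.
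\end{proof}

\subsection{Topology of the decorated moduli space}

\begin{proof}[Proof of Theorem~\ref{thm:decorated}]
Put $J'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $J'^2=1$ and $(J'U_0)^6=\diag((da)^3,(ad)^3)$. By the ordinary case of Proposition~\ref{prop:presentation}, the pairs $(a,d)$ with $(ad)^3=1$ therefore also describe the ordinary $A^\times$-local systems on $\Sigma$. Parallel generators around the punctures are again the columns $v$ and $w$ above.

An ordinary local system on $\Sigma$ has trivial holonomy around all punctures exactly when it extends to $\bar\Sigma$. By Proposition~\ref{prop:decorated}, the unipotent moduli space is thus $R/A^\times$. A spin structure on $\bar\Sigma$ identifies this with the moduli space of twisted $A^\times$-local systems on $\bar\Sigma$.

A decoration is now a generator of the fiber at each of $m$ given points of $\bar\Sigma$. Transport these generators along fixed paths to a base point, and choose a generator of the fiber there. We obtain a holonomy $\rho\in R$ and coordinates $c_1,\dots,c_m\in A^\times$, all of which can be prescribed freely. Changing the generator at the base point replaces $(\rho,c_i)$ by $(g\rho g^{-1},gc_i)$ with $g\in A^\times$. So the decorated moduli space is $(R\times(A^\times)^m)/A^\times$. The invariant map
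$$(\rho,c_1,\dots,c_m)\longmapsto\bigl(c_1^{-1}\rho c_1,\ c_1^{-1}c_2,\dots,c_1^{-1}c_m\bigr)$$
induces a homeomorphism onto $R\times(A^\times)^{m-1}$, whose inverse sets $c_1=1$.
\end{proof}

\begin{rem}\label{rem:counter}
Let $S$ be the sphere with three punctures and $A=\R$. Then $\chi(\bar\Sigma)=4\chi(S)+6=2$, so $\bar\Sigma$ is a sphere and $R$ is a point. The decorated moduli space is $(\R^\times)^2$ if $m=p$ and $(\R^\times)^5$ if $m=2p$. The formula in \cite[Theorem~1.1]{KR} gives $(\R^\times)^3$, which is homeomorphic to neither.
\end{rem}

\begin{rem}\label{rem:boundary}
The body of \cite{KR} also allows $S$ to have boundary, with at least one puncture on each boundary component. At these punctures the curves $\beta$ are arcs. Then $t$ and $U$ are defined only on the set $\Omega^\circ$ of oriented edges with a tile on their left. Proposition~\ref{prop:presentation} holds with the same proof, the relation $(JU)^k=-1$ being imposed on $\bigoplus_{e\in\Omega^\circ}V_e$.

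On $S$ this sum is $L'\oplus JL''$, where $L'=\bigoplus_{e\in\Omega^\circ}L_e$ and $L''=\bigoplus_{e\in\Omega^\circ}L_{s(e)}$. The blocks of $U$ are maps
$$a\colon L'\to L'',\qquad b\colon L''\to L'',\qquad d\colon L''\to L',$$
with $a$ and $d$ invertible. Every product in the proof of Lemma~\ref{lem:identity} still makes sense. So \eqref{eq:ab} again gives a homeomorphism between (1) and (2). Proposition~\ref{prop:decorated} also persists, with its equations imposed where $a$ and $d$ are defined.

If $n$ punctures lie on the boundary, there are $n-2\chi(S)$ triangles, so $\chi(\Sigma)=4\chi(S)-n$. The exponent in (3) becomes $1-4\chi(S)+n$.
\end{rem}

\end{document}
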